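\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ecert}{\eps^{\mathrm{cert}}}
\newcommand{\eqkd}{\eps^{\mathrm{QKD}}}
\newcommand{\mdl}{\mathscr{M}}
\newcommand{\univ}{\mathfrak{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vq}{v_{\mathrm{QKD}}}
\newcommand{\vc}{v_{\mathrm{char}}}
\newcommand{\pure}[1]{|#1\rangle\!\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]

\title{\textbf{Device characterization beyond confidence regions}}
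\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Security proofs for quantum key distribution (QKD) depend on device parameters that have to be measured. The existing rigorous treatment builds a confidence region for these parameters and requires security for every device in it. We prove the same overall security bound under weaker criteria, which only constrain the \emph{product} of a device's chance of passing and its QKD error. They also allow characterization in mid-lifespan, and tests chosen after each QKD instance. This gives keys that no confidence-region scheme can match. For a fixed number of parameters, the two finite-size penalties combine in quadrature instead of adding, which can square the security parameter at the same key length. We prove that this is optimal to leading order for privacy amplification. For a receiver with $L$ parameters and $m$ characterization trials, we show that confidence regions cost key rate of order $\sqrt{L/m}$, whereas keeping some of the data secret removes the dependence on $L$.
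\end{abstract}

\section{Introduction}

Quantum key distribution (QKD) lets Alice and Bob establish a key that is secret from an eavesdropper Eve, provided that their devices obey the model used in the security proof. The parameters of that model are known only from finitely many measurements. Tan and Nahar~\cite{TN25} showed how to account for this rigorously. In their framework, characterization returns a \term{confidence region} that misses the true device with probability at most $\ecert$, and the $j^{\text{th}}$ QKD instance must be $\eqkd_j$-secure for every device in the region. The whole process is then within $\ecert+\sum_j\eqkd_j$ of an ideal one.

Recent security proofs for imperfectly known devices~\cite{WBTL26} and recent experiments~\cite{CKW26} use the same division of labour: they take the worst case over a set of devices supplied by characterization. To our knowledge, \cite{TN25} remains the strongest general statement linking the two stages, and it has not been determined how much key this division costs.

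\subsection{Limitations of confidence regions}

The first limitation is that two safety margins are paid. A device near the edge of the region is very unlikely to have produced the observed data. Nevertheless, the protocol must be as secure for that device as for the most plausible one, although a failure would need two rare events to occur together.

The second is that the region is fixed before the quantum channel is observed. To first order, the key rate depends on a single linear combination of the device parameters, but the channel determines which one. A region that serves many channels must therefore be accurate in many directions at once. One cannot simply estimate the relevant combination afterwards. Eve controls the channel, and if she knows the characterization data she can steer towards a combination whose estimate is too optimistic.

The third is that all characterization precedes all use. The analysis of mid-lifespan certification was left open in~\cite{TN25}, as was a more detailed study of adaptive protocols.

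\subsection{Our contributions}

We address all three points.
\begin{enumerate}
\item We prove the bound $\ecert+\sum_j\eqkd_j$ under weaker criteria (Proposition~\ref{prop:main}), which contain those of~\cite{TN25} as a special case. Characterization may be interleaved with use. If some of its outcomes are kept secret, the property to be tested may be chosen after each instance, at no cost in the bound.

\item We find the optimal key length from $n$ QKD rounds and $m$ characterization trials, for finite-dimensional protocols satisfying a differentiability condition (Proposition~\ref{prop:optimal}). With $t=\log(1/\eps)$, and variances $\vq$ and $\vc$ for the two stages, the finite-size penalty is
\begin{align}
\sqrt{2t(\vq+\vc)}\qquad\text{instead of}\qquad\sqrt{2t\vq}+\sqrt{2t\vc}
\end{align}
to leading order. No privacy amplification scheme improves on the first expression, and none satisfying the criteria of~\cite{TN25} improves on the second.

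\item We show that the gain is unbounded when there are many parameters (Propositions~\ref{prop:sealed} and~\ref{prop:public}). In an example with $L$ detectors, every scheme satisfying the criteria of~\cite{TN25} loses order $n\sqrt{L/m}$ bits on some device. Ours loses $O(n\sqrt{t/m}+\sqrt{nt})$ bits on every device.
\end{enumerate}

Several ingredients come from elsewhere. Our evidence processes are the e-processes of sequential statistics~\cite{Rob70,RGVS23}, and letting the permitted loss grow in proportion to the evidence is an idea of Gr\"unwald~\cite{Gru24}. Reusing hidden data until the first failed test is the principle behind fixed-sequence testing and holdout reuse~\cite{DFH15,BH15}. Weighting errors by the transcript, and treating all test data \emph{within} one instance jointly, is familiar from quantum probability estimation~\cite{ZFK20} and from the weighted R\'enyi entropies of Van Himbeeck and Brown (see~\cite{AHT24,AT25,FKRV25}). Second-order privacy amplification for a known IID state was studied in~\cite{SGC22,RT26}. Our contribution is the composition statement for characterization data shared by many instances, the resulting optimal key length, and the two separations.

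Sec.~\ref{sec:framework} sets up the framework and states the main result. Secs.~\ref{sec:char} and~\ref{sec:proofs} explain how characterization procedures and security proofs can meet its criteria, and the latter gives the optimal key length. Sec.~\ref{sec:example} treats detector leakage as an example, and Sec.~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

\section{Proposed framework}
\label{sec:framework}

All registers are finite-dimensional and $\log$ is to base $2$. We write $d(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$, also for subnormalized states, and $D(\cdot\|\cdot)$ for relative entropy. We set $0/0=0\cdot\infty=0$.

\subsection{A prelude: the existing criteria}

As in~\cite{TN25}, the device is described by an unknown \term{model} $\mdl$ in a universe $\univ$. A model and an attack determine a channel $\cE_j:Q_{j-1}\to K^A_jK^B_jE_j$ for the $j^{\text{th}}$ instance. Here $K^A_jK^B_j$ are the keys, and $E_j$ contains everything else that can matter later. Let $\cK$ be the channel that replaces the keys by a perfect shared key of the same length. The instance is \term{$\eps$-secure under $\mdl$} if $d(\cE_j[\sigma],\cK\circ\cE_j[\sigma])\le\eps$ for all attacks and input states $\sigma$. Our assumptions on device memory are those of~\cite{TN25}.

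\begin{definition}\label{def:region}
In a \term{region scheme}, an initial characterization outputs a set $\Lambda\subseteq\univ$ such that $\Pr[\mdl\notin\Lambda]\le\ecert$ under each model $\mdl$. Conditioned on the characterization outcome, instance $j$ is $\eqkd_j$-secure under every model in $\Lambda$.
\end{definition}

Proposition~B.1 of~\cite{TN25} bounds the overall error of a region scheme by $\ecert+\sum_j\eqkd_j$. The approve/reject certification in their Proposition~2.1 is also a region scheme: take $\Lambda$ to be their robust set upon approval, and $\Lambda=\univ$ with no key upon rejection.

\subsection{Interleaved and sealed characterization}

We consider a \term{lifetime} of $N$ steps, during which a public record accumulates. Step $j$ has three stages.
\begin{enumerate}
\item \emph{Characterization.} Some trials are performed, possibly none, selected using the record. The outcome of a \term{public} trial is added to the record. The outcome of a \term{sealed} trial is stored privately. Earlier keys may be used in any way during this stage. We denote the record at its end by $z_j$.
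\item \emph{QKD.} An instance is run with settings depending on $z_j$. It adds a transcript $c_j$ to the record, and produces candidate keys whose length is determined by $(z_j,c_j)$.
\item \emph{Approval.} A bit $F_j$ is computed from $(z_j,c_j)$ and the sealed data so far, and is announced. If $F_j=1$ the keys are released. Otherwise they are erased, and no further keys are produced.
\end{enumerate}

\begin{condition}\label{cond:model}
For each model and attack, the first two stages are quantum instruments whose outcomes extend the record. We write $\{\cE_{j,c}\}_c$ for the instrument of the second stage, which may depend on $z_j$. The sealed data form a random variable $Y$ whose distribution depends only on $\mdl$. It is independent of the initial state, and these instruments do not act on it.\footnote{If trials are scheduled adaptively, $Y$ has an entry for each trial that could be scheduled, and only the scheduled entries are read.}
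\end{condition}

The condition on $Y$ holds, for instance, for a device that behaves independently in each use and whose sealed outcomes are stored securely. Eve may know the model exactly; sealing hides only the sampling noise. One can also have no sealed data and set every $F_j=1$.

We call the process with all $F_j$ forced to $1$ the \term{unchecked lifetime}. Our criteria involve three quantities, each of which depends on the model.

\begin{definition}\label{def:three}
Fix a model $\mdl$.
\begin{enumerate}
\item The \term{pass probability} $\pi_j(z_j,c_j)$ is the probability over $Y$ that $F_1=\dots=F_j=1$, with the record held fixed.
\item An \term{evidence process} is a sequence of functions $W_j(z_j)\ge0$ such that $\E[W_\tau]\le1$ in the unchecked lifetime, for every attack and every stopping time $\tau\in\{1,\dots,N\}$. Here a stopping time is one for which $(z_j,c_j)$ determines whether $\tau=j$.
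\item An \term{error profile} for instance $j$ is a function $e_j(z_j,c)\in[0,\infty]$ such that, for every $z_j$, attack and input state $\sigma$,
\begin{align}\label{eq:profile}
\sum_c\frac{d\big(\cE_{j,c}[\sigma]\,,\,\cK\circ\cE_{j,c}[\sigma]\big)}{e_j(z_j,c)}\le1 .
\end{align}
\end{enumerate}
\end{definition}

A large $W_j$ means that the public data speak against $\mdl$, and $W_j\equiv1$ is always allowed. The constant $\eps$ is an error profile exactly when the instance is $\eps$-secure under $\mdl$. A profile can always be set to zero on transcripts that give no key.

\subsection{Main result}

Let $\rho$ be the state at the end of the lifetime, including the record. Let $\widetilde\rho$ be the corresponding state when $\cK$ is applied to each pair of keys as it is released.

\begin{proposition}\label{prop:main}
Assume Condition~\ref{cond:model}. For each $\mdl\in\univ$, let $W$ and $W'$ be evidence processes and let $e_j$ be error profiles. Suppose that for every model, every $j$ and every $(z_j,c_j)$, at least one of the following criteria holds:
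\begin{enumerate}
\item\label{crit:hard} $\pi_j\le\ecert\,W'_j$.
\item\label{crit:soft} $\pi_j\,e_j\le\eqkd_j\,W_j$.
\end{enumerate}
Then for every model, attack and initial state, and any use of the keys between instances,
\begin{align}\label{eq:main}
d(\rho,\widetilde\rho)\le\ecert+\sum_{j=1}^N\eqkd_j .
\end{align}
\end{proposition}

The proof is in Appendix~\ref{app:main}. Criterion~\ref{crit:hard} says that the model can be disregarded. Criterion~\ref{crit:soft} says that the protocol may be less secure for a model that is unlikely to pass, or against which there is evidence. If it always holds, we can take $\ecert=0$.

To recover the bound for region schemes, set $\pi_j=W_j=1$ and $W'_j=\mathbf 1[\mdl\notin\Lambda]/\ecert$, and take $e_j=\eqkd_j$ if $\mdl\in\Lambda$ and $e_j=\infty$ otherwise.\footnote{The proof treats each model separately, so $\ecert$ and $\eqkd_j$ may depend on the model. This also recovers the bound $\max\{\ecert,\sum_j\eqkd_j\}$ noted in~\cite{TN25} for approve/reject certification.} As in~\cite{TN25}, the bound concerns states averaged over all outcomes. It does not say that the state conditioned on approval is close to ideal.

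\begin{remark}
For a single instance following public characterization, criterion~\ref{crit:soft} is also necessary. Let $e(z)$ be the worst-case error of the instance under $\mdl$, given the record $z$. Eve can choose her attack after seeing $z$, so the worst-case overall error is $\E[e(z)]$. This is at most $\eps$ exactly when $W=e/\eps$ is an evidence process.
\end{remark}

\section{Considerations for the characterization procedure}
\label{sec:char}

\paragraph{Public data.}
Suppose that under $\mdl$ the $i^{\text{th}}$ public trial has distribution $P_{\mdl,i}$, conditioned on everything before it. This may vary with $i$, so drifting devices are included. Let $p_i$ be any distribution chosen from the earlier record, such as the manufacturer's specification or a running estimate. Define
\begin{align}\label{eq:LR}
W_j=\prod_{i}\frac{p_i(y_i)}{P_{\mdl,i}(y_i)},
\end{align}
where the product runs over the public outcomes in $z_j$. Each factor has conditional mean at most $1$, so $W$ is an evidence process by optional stopping.

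\paragraph{Mid-lifespan certification.}
Using~\eqref{eq:LR} as $W'$, it suffices for instance $j$ to be $\eqkd_j$-secure under the models with $W'_j<1/\ecert$. This needs no change to existing security proofs. Old and new data are pooled, new trials may be scheduled in response to anything in the record, and $\ecert$ is paid once. Using~\eqref{eq:LR} as $W$ relaxes the requirement on each model to $(\eqkd_jW_j)$-security.

\paragraph{Choosing the robust set afterwards.}
Suppose that a variable-length security proof (see e.g.~\cite{TTL24}) gives $\eqkd_j$-security under $\mdl$ whenever the key length is at most $\ell_\mdl(c)$. For a proposed length $\ell(c)$, let
\begin{align}
S(c)=\{\mdl\in\univ:\ \ell(c)\le\ell_\mdl(c)\}.
\end{align}
Consider the protocol modified to abort whenever $\mdl\notin S(c)$. It is $\eqkd_j$-secure under $\mdl$, so the function equal to $\eqkd_j$ when $\mdl\in S(c)$, and to $\infty$ otherwise, is an error profile. It therefore suffices to test the sealed data so that each model outside $S(c)$ passes with probability at most $\ecert$. The set $S(c)$ plays the role of the robust set of~\cite{TN25}, but it is chosen after the instance and may be influenced by Eve. The same sealed data serve all instances, with no union bound over the possible sets or over $j$.

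\paragraph{A convenient family of tests.}
Suppose that there are $m'$ sealed outcomes $y'_i$, IID with distribution $P_\mdl$. Choose any real function $\phi$ after seeing $(z_j,c_j)$, and approve if $\sum_i\phi(y'_i)\ge0$. Markov's inequality gives
\begin{align}\label{eq:chernoff}
\pi_j\le\Big(\sum_yP_\mdl(y)2^{\phi(y)}\Big)^{m'} .
\end{align}

\paragraph{The cost of sealing.}
Sealed data need secure storage for the whole lifetime. Eve may also be able to force a rejection, after which a new lifetime with fresh sealed data is needed. Neither issue arises with public data.

\section{Considerations for the security proofs}
\label{sec:proofs}

From here on we discuss secrecy only. Error verification bounds the probability of unequal keys by some $\eps^{\mathrm{cor}}_j$ for every model. Replacing Bob's keys by Alice's changes $\rho$ by at most $\sum_j\eps^{\mathrm{cor}}_j$ and leaves $\widetilde\rho$ unchanged, so this amount is simply added to~\eqref{eq:main}.

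\subsection{A key length formula}

Consider IID devices indexed by $\mu\in\Theta\subseteq\mathbb R^L$. A characterization trial has distribution $P_\mu$. An instance has $n$ rounds, each given by a channel from $AB$ to a raw key symbol $X$, a public announcement $C$, and possibly a register leaked to Eve. The register $A$ has a fixed state $\psi_\mu$, as in the source-replacement picture, and is trivial for entanglement-based protocols. The channel may depend on $\mu$, but the dimensions do not. Eve's attack is unrestricted.

Let $\Sigma_\mu$ be the set of single-round outputs $\nu_{XCE}$ for inputs with marginal $\psi_\mu$, where $E$ holds a purification of the input and the leaked register. For $\beta\in(0,\frac12]$ we abbreviate the optimized sandwiched R\'enyi entropy~\cite{Tom16} as
\begin{align}
H_\beta(\nu|c)\coloneqq \widetilde H^\uparrow_{1/(1-\beta)}(X|E)_{\nu|C=c}.
\end{align}
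It lies in $[0,\log|X|]$ and is non-increasing in $\beta$. We call $f_\mu$ a \term{tradeoff function} if
\begin{align}\label{eq:tradeoff}
\sum_c\nu(c)\,2^{\beta(f_\mu(c)-H_\beta(\nu|c))}\le1\qquad\text{for all }\nu\in\Sigma_\mu .
\end{align}
We use two known results.

\begin{fact}[{\cite[Sec.~4]{AT25}}; see also \cite{FKRV25}]\label{fact:MEAT}
If $f_\mu$ is a tradeoff function, then for any attack on $n$ rounds under model $\mu$, the inequality in~\eqref{eq:tradeoff} holds for the resulting state on $X^nC^nE$, with $\sum_if_\mu(c_i)$ in place of $f_\mu(c)$.
\end{fact}

\begin{fact}[\cite{Dup23}]\label{fact:PA}
Let $\beta\in(0,\frac12]$ and $H=\widetilde H^\uparrow_{1/(1-\beta)}(X|E)$. Hashing $X$ to $\ell$ bits with a public uniformly random linear map gives a key within trace distance $2^{\beta(\ell-H)}$ of ideal.
\end{fact}

\begin{proposition}\label{prop:length}
Fix $\beta$, tradeoff functions $f_\mu$ and a distribution $p$. Suppose that at step $j$ there are public outcomes $y_1,\dots,y_m$ and $m'$ sealed outcomes, the latter tested as in~\eqref{eq:chernoff}. Suppose that error correction and verification reveal at most $\mathrm{leak}$ bits, a number determined by $c^n$. If each key length is either zero or satisfies
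\begin{align}\label{eq:length}
\ell\le\inf_{\mu\in\Theta}\bigg\{\sum_{i=1}^nf_\mu(c_i)+\frac1\beta\sum_{i=1}^m\log\frac{p(y_i)}{P_\mu(y_i)}-\frac{m'}\beta\log\sum_yP_\mu(y)2^{\phi(y)}\bigg\}-\frac1\beta\log\frac1{\eqkd_j}-\mathrm{leak},
\end{align}
then~\eqref{eq:main} holds with $\ecert=0$.
\end{proposition}

\begin{proof}
Conditioning on $\mathrm{leak}$ classical bits lowers $\widetilde H^\uparrow$ by at most that amount~\cite{Tom16}. Facts~\ref{fact:MEAT} and~\ref{fact:PA} therefore show that $2^{\beta(\ell+\mathrm{leak}-\sum_if_\mu(c_i))}$ is an error profile under $\mu$. We set it to zero when $\ell=0$. With~\eqref{eq:LR} and~\eqref{eq:chernoff}, the bound~\eqref{eq:length} gives criterion~\ref{crit:soft} for every $\mu$.
\end{proof}

Thus the worst case over a region is replaced by a worst case over all devices, in which each device is credited with extra entropy according to how poorly it explains the data.

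\subsection{Optimality}

Let the honest device be $\mu_0$, in the interior of $\Theta$, and put $p=P_{\mu_0}$. Let the honest announcements be IID with distribution $q$. The finite-size rate for a known device is governed by the following quantity from~\cite{AT25}:
\begin{align}\label{eq:h}
h(\mu,\beta)\coloneqq\min_{\nu\in\Sigma_\mu}\Big\{\frac1\beta D(q\|\nu_C)+\sum_cq(c)H_\beta(\nu|c)\Big\}.
\end{align}

\begin{condition}\label{cond:regular}
The distributions $q$ and $P_\mu$ have full support, and each $\Sigma_\mu$ contains a state for which $\nu_C$ has full support. Outside any neighbourhood of $\mu_0$, the divergence $D(p\|P_\mu)$ is bounded away from zero. As $\xi\to0$ and $\beta\to0^+$,
\begin{align}
D(p\|P_{\mu_0+\xi})&=\tfrac12\,\xi^TJ\xi+o(|\xi|^2),\label{eq:fisher}\\
h(\mu_0+\xi,\beta)&=r+g^T\xi-\tfrac12\beta V+o(|\xi|+\beta),\label{eq:expand}
\end{align}
where $J$ is positive definite, $g\ne0$ and $r,V>0$.
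\end{condition}

Here $J\ln2$ is the Fisher information of a trial. Eq.~\eqref{eq:expand} says that $h$ is differentiable at $(\mu_0,0)$, with $r$ the asymptotic rate and $g$ its gradient. We verify the condition for an example in Sec.~\ref{sec:one}. Define
\begin{align}
\vq\coloneqq nV,\qquad\vc\coloneqq\frac{n^2}{m}\,g^TJ^{-1}g .
\end{align}

We compare ways of extracting key from one instance after $m$ trials. A \term{scheme} selects and announces a function of Alice's raw key, with an output length $\ell$. The selection may use all $m$ outcomes (public or sealed), the announcements $c^n$ and independent randomness. The scheme is \term{$\eps$-secure} if $d(\rho,\widetilde\rho)\le\eps$ for every model and attack. We count key before the deduction for error correction, so $\mathrm{leak}=0$.

\begin{proposition}\label{prop:optimal}
Assume Condition~\ref{cond:regular}. Let $n\to\infty$ with $m/n$ bounded away from $0$ and $\infty$, and let $t=\log(1/\eps)$ satisfy $t\to\infty$ and $t=o(n)$. For any fixed $\eta>0$, each of the following holds with probability tending to $1$ under the honest behaviour.
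\begin{enumerate}
\item[(a)] An $\eps$-secure scheme given by~\eqref{eq:length}, with $m'=0$, has
\[\ell\ge nr-(1+\eta)\sqrt{2t(\vq+\vc)}.\]
\item[(b)] Every $\eps$-secure scheme has
\[\ell\le nr-(1-\eta)\sqrt{2t(\vq+\vc)}.\]
\item[(c)] Every scheme that is a region scheme with $\ecert,\eqkd_1\le\eps$ has
\[\ell\le nr-(1-\eta)\big(\sqrt{2t\vq}+\sqrt{2t\vc}\big).\]
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:optimal}. Parts (b) and (c) rest on an explicit attack, so they hold for any shape of region and any proof technique. At a key length for which a region scheme can guarantee $\eps$, part (a) guarantees $\eps^{\kappa-o(1)}$, where
\begin{align}
\kappa=\frac{(\sqrt{\vq}+\sqrt{\vc})^2}{\vq+\vc}\in(1,2].
\end{align}
When the two variances are equal, the security parameter is squared to leading order. By Proposition~\ref{prop:length}, the same trials can be reused in $N$ instances, with $\eps/N$ in place of $\eps$ for each.

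\section{Pedagogical example: Detector leakage}
\label{sec:example}

Consider detectors that occasionally reveal their outcome, for instance through backflash. Each raw key bit registered by detector $i$ is given to Eve independently with an unknown probability $\mu_i$, and she knows which bits she has received. Alice and Bob cannot observe this during the protocol. A characterization trial reports whether one test detection leaked.

\subsection{One parameter}
\label{sec:one}

Take entanglement-based qubit BB84 with a single leakage probability $\mu\in(0,1)$, omitting rounds with mismatched bases. With probability $\gamma\in(0,1)$ a round is an $X$-basis test, and the parties announce whether their outcomes agree. Otherwise it gives a $Z$-basis raw key bit. Let $w_0\in(0,\frac12)$ be the honest error rate.

For an input with $X$-basis error probability $w$, the R\'enyi uncertainty relation~\cite{Tom16} implies that a key round has $H_\beta$ at least
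\begin{align}
\varphi(\mu,w,\beta)=-\frac1\beta\log\Big[\mu+(1-\mu)2^{-\beta}\big(w^{\frac1{1+\beta}}+(1-w)^{\frac1{1+\beta}}\big)^{1+\beta}\Big].
\end{align}
Equality holds for a Bell pair subjected to a phase flip with probability $w$. Hence, with $D(w_0\|w)$ the binary relative entropy,
\begin{align}
h(\mu,\beta)=\min_w\big\{\gamma D(w_0\|w)/\beta+(1-\gamma)\varphi(\mu,w,\beta)\big\}.
\end{align}
Since $0\le\varphi\le1$, the minimizer is $w_0+O(\sqrt\beta)$. The function $\varphi$ extends smoothly to $\beta=0$ near $(\mu_0,w_0)$. Expanding it to first order and minimizing the resulting quadratic in $w-w_0$ gives~\eqref{eq:expand}, with
\begin{gather}
r=(1-\gamma)(1-\mu_0)r_0,\qquad g=-(1-\gamma)r_0,\\
V=(1-\gamma)(1-\mu_0)\Big[v_0+\mu_0r_0^2+\frac{(1-\gamma)(1-\mu_0)}{\gamma}v_0\Big]\ln2 .
\end{gather}
Here $r_0$ is one minus the binary entropy of $w_0$, and $v_0=w_0(1-w_0)\log^2\frac{1-w_0}{w_0}$. The trials are Bernoulli, so $J^{-1}=\mu_0(1-\mu_0)\ln2$. Condition~\ref{cond:regular} therefore holds, and Proposition~\ref{prop:optimal} applies.

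\subsection{Many parameters: the physical model}

Now take $L$ parallel sub-channels, each with its own detector, so that $\mu\in[0,1]^L$. In each instance Eve chooses a set $S\subseteq\{1,\dots,L\}$ of sub-channels to leave open, which becomes public. Each open sub-channel gives $n/L$ raw bits. To isolate the effect of characterization, we take the rest of the protocol to be perfect: the raw bits are shared, uniform, and unknown to Eve apart from leakage. The number $U$ of unleaked bits then has mean
\begin{align}
R(\mu,S)=\frac nL\sum_{i\in S}(1-\mu_i).
\end{align}
Each detector undergoes $k$ trials, where $k\ge8$ is even, so $m=kL$.

\subsection{The procedure and its security}

We make half of each detector's trials public and seal the other half. Let $\hat\mu$ and $\hat\mu'$ be the vectors of observed leakage frequencies in the two halves. For $N$ instances and $\eps\le\frac13$, put
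\begin{align}
s=\ln\frac N\eps,\qquad\Delta_0=n\sqrt{\frac{2s}m},\qquad\Delta_1=\sqrt{s\Big(\frac n2+\frac{n^2}m\Big)} .
\end{align}
After observing $S$, the parties hash to $\ell=\max\{0,\lfloor R(\hat\mu,S)-\Delta_0-\Delta_1\rfloor\}$ bits. The key is approved if $R(\hat\mu',S)\ge R(\hat\mu,S)-\Delta_0$.

\begin{proposition}\label{prop:sealed}
If $n\ge70s$, this lifetime satisfies $d(\rho,\widetilde\rho)\le\eps$ for every $\mu$ and every attack. Suppose further that the sets $S$ are chosen independently of the characterization data. Then with probability at least $1-2\eps$, all $N$ keys are approved and satisfy
\begin{align}\label{eq:sealed}
R(\mu,S)-\ell\le4n\sqrt{s/m}+\sqrt{ns}.
\end{align}
\end{proposition}

\begin{proof}
For fixed $S$, the difference $R(\hat\mu',S)-R(\mu,S)$ is a sum of at most $m/2$ independent centred terms, each with range $2n/m$. Hoeffding's lemma~\cite{Hoe63} gives, for all real $\lambda$,
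\begin{align}\label{eq:mgf}
\E\exp\big(\lambda[R(\hat\mu',S)-R(\mu,S)]\big)\le\exp\big(\lambda^2n^2/(4m)\big),
\end{align}
and likewise for $\hat\mu$. Fix the record and put $x=R(\hat\mu,S)-\Delta_0-R(\mu,S)$. For $\lambda>0$, Markov's inequality gives $\pi_j\le\exp(-\lambda x+\lambda^2n^2/(4m))$.

Let $\lambda=\beta\ln2$ with $\beta\le\frac12$, and suppose $\ell>0$. By Fact~\ref{fact:PA} and Hoeffding's lemma, the error conditioned on $S$ is at most
\begin{align}
\E\exp(\lambda(\ell-U))\le\exp\big(\lambda(x-\Delta_1)+\lambda^2n/8\big)\eqqcolon e_j .
\end{align}
With $e_j=0$ when $\ell=0$, this is an error profile. The unknown $x$ cancels in the product:
\begin{align}
\pi_je_j\le\exp\Big(-\lambda\Delta_1+\frac{\lambda^2\Delta_1^2}{4s}\Big).
\end{align}
Take $\lambda=2s/\Delta_1$, which is allowed because $2s/\Delta_1\le2\sqrt{2s/n}<\frac12\ln2$. Then $\pi_je_j\le\exp(-s)=\eps/N$, and Proposition~\ref{prop:main} gives the first claim.

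For the second claim, apply~\eqref{eq:mgf} to both independent halves. The test for a given instance fails with probability at most $\exp(-m\Delta_0^2/(2n^2))=\eps/N$. Similarly, $R(\hat\mu,S)<R(\mu,S)-n\sqrt{s/m}$ has probability at most $\eps/N$. Outside these $2N$ events, the shortfall is at most $n\sqrt{s/m}+\Delta_0+\Delta_1+1$, which implies~\eqref{eq:sealed}.
\end{proof}

\subsection{Comparison with public data}

The bound~\eqref{eq:sealed} does not involve $L$. This cannot be achieved without sealing, even for one instance.

\begin{proposition}\label{prop:public}
Consider any scheme with $\ell\le n$ that is $\eps$-secure when Eve knows all $m$ outcomes. There is a device $\mu$ such that, for a uniformly random $S$ independent of those outcomes,
\begin{align}
\E[R(\mu,S)-\ell]\ge\frac n{16}\sqrt{\frac Lm}-2\eps n .
\end{align}
In particular, this applies to every region scheme with $\ecert+\eqkd_1\le\eps$.
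\end{proposition}

The proof is in Appendix~\ref{app:public}. For example, fix $k=8$, $N$ and a small $\eps$, and let $L$ grow. Every region scheme then loses at least $(\frac1{46}-2\eps)n$ bits on some device, whereas the sealed scheme loses $o(n)$ bits on every device. In this regime the improvement is in the asymptotic key rate itself.

\section{Conclusion}
\label{sec:conclusion}

Characterization and QKD need not be secured separately. It is enough to control the product of a device's chance of passing and its QKD error, relative to the evidence against it. This gives the optimal leading finite-size penalty when the number of parameters is fixed. With sealed data, it can also remove the dependence on that number.

Our converse bounds concern privacy amplification for a given quantum protocol and given announcements; they do not cover general interactive post-processing. The example with many parameters is idealized, and we have not evaluated~\eqref{eq:length} numerically for realistic models such as those of~\cite{WBTL26}. Doing so requires a reliable lower bound on the infimum over devices, which need not be a convex problem. Imperfect reference devices and memory between instances also remain to be addressed.

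\appendix

\section{Proof of main proposition}
\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix the model, the attack, the initial state and the processes between instances. We keep $Y$ and the bits $F_j$ as part of all states, which can only increase distances. Let $\Pr_0$ and $\E_0$ refer to the unchecked lifetime. Let $\tau$ be the first step at which criterion~\ref{crit:soft} fails, with $\tau=\infty$ if there is none. Whether $\tau=j$ is determined by $(z_j,c_j)$, and criterion~\ref{crit:hard} holds at step $\tau$.

Let $\sigma_z$ be the input to instance $j$ in the unchecked lifetime, conditioned on $z_j=z$. By Condition~\ref{cond:model}, the part of the real state just after step $j$ in which $F_1=\dots=F_j=1$ is
\begin{align}\label{eq:branch}
\sum_{y,z,c}\Pr[Y=y]\;a(y,z,c)\;{\Pr}_0[z_j=z]\;\pure{y,z,c}\otimes\cE_{j,c}[\sigma_z].
\end{align}
Here $a(y,z,c)\in\{0,1\}$ indicates that all $j$ tests approve, so $\sum_y\Pr[Y=y]\,a(y,z,c)=\pi_j(z,c)$.

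For $0\le j\le N$, let $\rho^{(j)}$ be the final state when $\cK$ is applied to the keys released at step $i$ exactly if $i>j$ or $i\ge\tau$. Then $\rho^{(0)}=\widetilde\rho$.

We first compare $\rho$ with $\rho^{(N)}$. The two processes agree until a key is released at step $\tau$, and they agree throughout if that never happens. Their distance is thus at most the probability of that event. By~\eqref{eq:branch},
\begin{align}\label{eq:hardpart}
d(\rho,\rho^{(N)})\le\E_0\big[\pi_\tau\mathbf 1[\tau\le N]\big]\le\ecert\,\E_0\big[W'_{\min\{\tau,N\}}\big]\le\ecert .
\end{align}

We next compare $\rho^{(j)}$ with $\rho^{(j-1)}$. These processes differ only in whether $\cK$ is applied at step $j$, on the branch where $\tau>j$ and $F_1=\dots=F_j=1$. On that branch neither process has replaced an earlier key, so the state before $\cK$ is the part of~\eqref{eq:branch} with $\tau>j$. All later operations are the same channel in both processes. Write $\delta(z,c)=d(\cE_{j,c}[\sigma_z],\cK\circ\cE_{j,c}[\sigma_z])$. Data processing, criterion~\ref{crit:soft} and~\eqref{eq:profile} give, in turn,
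\begin{align}
d(\rho^{(j)},\rho^{(j-1)})
&\le\sum_{(z,c):\,\tau>j}{\Pr}_0[z_j=z]\,\pi_j(z,c)\,\delta(z,c)\nonumber\\
&\le\eqkd_j\sum_z{\Pr}_0[z_j=z]\,W_j(z)\sum_c\frac{\delta(z,c)}{e_j(z,c)}\nonumber\\
&\le\eqkd_j\,\E_0[W_j]\le\eqkd_j .
\end{align}
Summing over $j$ and adding~\eqref{eq:hardpart} proves the claim.
\end{proof}

\section{Proof of the optimal key length}
\label{app:optimal}

Throughout, $v=\vq+\vc$ and $n$ is sufficiently large. Each of $v,\vq,\vc$ is of order $n$.

\subsection{Typical data}

Let $\hat q$ be the frequency distribution of $c^n$. Call $c^n$ \term{typical} if $\chi^2\coloneqq\sum_c(\hat q(c)-q(c))^2/q(c)\le t^{1/4}/n$. Define typical $y^m$ in the same way, using $p$ and $m$. Under the honest behaviour $\E\chi^2<|C|/n$, so both strings are typical with probability tending to $1$. For typical $c^n$ we have $\|\hat q-q\|_1\le t^{1/8}/\sqrt n$. Hence, uniformly over functions $H$ with values in $[0,\log|X|]$,
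\begin{align}\label{eq:typH}
\sum_iH(c_i)=n\sum_cq(c)H(c)+o(\sqrt{nt}).
\end{align}

\begin{lemma}\label{lem:typical}
Let $\theta=t^{-1/4}$. For typical $c^n$ and every distribution $\nu$ of full support,
\begin{align}
\Big|\log\frac{q^{\otimes n}(c^n)}{\nu^{\otimes n}(c^n)}-nD(q\|\nu)\Big|\le\theta nD(q\|\nu)+2\sqrt t .
\end{align}
The same holds for typical $y^m$, with $p$ and $m$ in place of $q$ and $n$.
\end{lemma}

\begin{proof}
The vectors $q_\pm=q\pm(\hat q-q)/\theta$ are distributions, since $t^{3/8}/\sqrt n\to0$. They satisfy
\[
\sum_cq_\pm(c)\log\frac{q(c)}{\nu(c)}=D(q_\pm\|\nu)-D(q_\pm\|q)\ge-D(q_\pm\|q)\ge-\frac{2\chi^2}{\theta^2}.
\]
Rearranging gives $|\sum_c(\hat q(c)-q(c))\log\frac{q(c)}{\nu(c)}|\le\theta D(q\|\nu)+2\chi^2/\theta$. Now multiply by $n$.
\end{proof}

\subsection{Achievability}

We use the tradeoff function associated with the optimization~\eqref{eq:h}. The construction is a form of the duality in~\cite{AHT24,AT25}, and we include the argument for completeness.

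\begin{lemma}\label{lem:tradeoff}
If $\nu^\mu$ attains the minimum in~\eqref{eq:h}, then $f_\mu(c)=H_\beta(\nu^\mu|c)+\frac1\beta\log\frac{q(c)}{\nu^\mu(c)}$ is a tradeoff function.
\end{lemma}

\begin{proof}
View $G_c=\nu(c)2^{-\beta H_\beta(\nu|c)}$ as a continuous function of the input state on $AB$. We claim that it is concave. Consider a mixture of purified inputs in which Eve holds a label identifying the component. For this state $G_c$ equals the average over the components, by the formula for conditioning on a classical register~\cite{Tom16}. Eve can produce this state from a purification of the averaged input, so data processing proves the claim.

The objective in~\eqref{eq:h} equals $\frac1\beta\sum_cq(c)\log(q(c)/G_c)$. Let $G^*_c>0$ be the values at the minimizer, and $G_c$ those at any other input. By concavity and optimality, $\sum_cq(c)\ln((1-a)G^*_c+aG_c)$ is maximized over $a\in[0,1]$ at $a=0$. Its derivative there is therefore at most zero. This gives $\sum_cq(c)G_c/G_c^*\le1$, which is~\eqref{eq:tradeoff}.
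\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}(a)]
Take $\beta=\sqrt{2t/v}$ and these tradeoff functions, and put $\tilde\beta=\beta/(1-\theta)$. For typical data, apply Lemma~\ref{lem:typical}, Eq.~\eqref{eq:typH} and $H_\beta\ge H_{\tilde\beta}$. Since $\sqrt t/\beta=O(\sqrt n)$, the expression in braces in~\eqref{eq:length} is at least
\begin{align}\label{eq:braces}
n\,h(\mu,\tilde\beta)+\frac m{\tilde\beta}D(p\|P_\mu)-o(\sqrt{nt}),
\end{align}
uniformly in $\mu$. As $h\ge0$, the first two terms sum to at least $nr$ unless $D(p\|P_\mu)<nr\tilde\beta/m$. By Condition~\ref{cond:regular}, the latter forces $\xi=\mu-\mu_0$ to tend to zero uniformly.

For such $\mu$, put $x=(\xi^TJ\xi)^{1/2}$, so that $g^T\xi\ge-(g^TJ^{-1}g)^{1/2}x$. By~\eqref{eq:fisher} and~\eqref{eq:expand}, the first two terms of~\eqref{eq:braces} are at least
\[
nr-(1+o(1))\frac{\beta\vq}2-(1+o(1))\,n\,(g^TJ^{-1}g)^{1/2}x+(1-o(1))\frac{mx^2}{2\beta}.
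\]
The minimum over $x$ is $nr-(1+o(1))\beta v/2$. Subtracting $t/\beta$ gives $nr-(1+o(1))\sqrt{2tv}$, as required.
\end{proof}

\subsection{An attack}

\begin{lemma}\label{lem:attack}
Fix $\zeta\in(0,\frac12)$, and let $\beta$ be of order $\sqrt{t/n}$. Let $\mu_1=\mu_0+O(\beta)$ and $r_1=r+g^T(\mu_1-\mu_0)$. Under model $\mu_1$, let Eve produce $\nu^{\otimes n}$, where $\nu$ attains $h(\mu_1,\beta)$. Take any typical $c^n$ and any function of the raw key with output length $\ell\ge nr_1-(1-2\zeta)\beta\vq$. Then the distance $\delta$ of its output from ideal, conditioned on $c^n$, satisfies
\begin{align}
\nu^{\otimes n}(c^n)\,\delta\ge q^{\otimes n}(c^n)\,2^{-(1/2+2\zeta)\beta^2\vq}.
\end{align}
\end{lemma}

\begin{proof}
Put $b=\beta^2\vq$, which is of order $t$, and $D_0=D(q\|\nu_C)$. All error terms below are uniform in typical $c^n$.

\emph{Step 1: the announcements.} Using $\nu$ as a feasible point for $h(\mu_1,2\beta)$ gives $h(\mu_1,2\beta)\le h(\mu_1,\beta)-D_0/(2\beta)$. By~\eqref{eq:expand}, it follows that $D_0=O(\beta^2)$. Lemma~\ref{lem:typical} then gives
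\begin{align}\label{eq:announce}
\log\frac{q^{\otimes n}(c^n)}{\nu^{\otimes n}(c^n)}=nD_0+o(t).
\end{align}

\emph{Step 2: a distinguisher.} Write the state conditioned on $c^n$ as $\sum_x\pure x\otimes\omega_x$, and let $\omega=\sum_x\omega_x$. Let $\mathcal P$ be the pinching onto the eigenspaces of $\omega$. For each $x$, choose a common eigenbasis of $\mathcal P(\omega_x)$ and $\omega$, indexed by $a$, with respective eigenvalues $P(x,a)$ and $w(x,a)$. Define the random variable $T=\log(w(x,a)/P(x,a))$, where $(x,a)$ has distribution $P$.

Let $\Pi_x$ project onto the basis vectors with $P(x,a)>0$ and $T\le\ell-1$. For each key value $k$, let $M_k$ project onto the sum of the ranges of those $\Pi_x$ for which $x$ is mapped to $k$. The distinguisher reads $k$ and tests $M_k$. Each $M_k$ commutes with $\omega$, so the real state passes with probability at least $\sum_x\Tr[\mathcal P(\omega_x)\Pi_x]=\Pr[T\le\ell-1]$. Counting dimensions in each eigenspace of $\omega$, the ideal state passes with probability
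\[
2^{-\ell}\sum_k\Tr[\omega M_k]\le2^{-\ell}\sum_x\Tr[\omega\Pi_x]\le\tfrac12\Pr[T\le\ell-1].
\]
Therefore
\begin{align}\label{eq:dist}
\delta\ge\tfrac12\Pr[T\le\ell-1].
\end{align}

\emph{Step 3: moments of $T$.} Let $H'_u(c)=\widetilde H^\downarrow_{1+u}(X|E)_{\nu|c}$ be the unoptimized sandwiched entropy. The inequalities $\widetilde H^\downarrow_\alpha\le\widetilde H^\uparrow_\alpha\le\widetilde H^\downarrow_{2-1/\alpha}$ from~\cite{TBH14} read
\begin{align}\label{eq:sandwich}
H'_{u/(1-u)}(c)\le H_u(\nu|c)\le H'_u(c).
\end{align}
Pinching with respect to the second argument changes a sandwiched divergence by at most twice the logarithm of that argument's number of distinct eigenvalues~\cite[Lemma~3]{HT16}. For $\omega$ this number is polynomial in $n$. By additivity, $-\log\E\,2^{-uT}=u\sum_iH'_u(c_i)+O(u\log n)$. For $u$ of order $\beta$, Eqs.~\eqref{eq:typH} and~\eqref{eq:announce} then give
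\[
\Psi(u)\coloneqq\log\frac{q^{\otimes n}(c^n)}{\nu^{\otimes n}(c^n)}-\log\E\,2^{-u(T-nr_1)}
=nD_0+un\Big(\sum_cq(c)H'_u(c)-r_1\Big)+o(t).
\]
Put $\beta'=\beta/(1-\beta)\ge\beta$. The second inequality in~\eqref{eq:sandwich} and feasibility of $\nu$ give a lower bound on $\Psi(u)$. The first inequality and optimality of $\nu$ give an upper bound on $\Psi(\beta')$. Using~\eqref{eq:expand}, these are
\begin{align}
\Psi(u)&\ge un\big(h(\mu_1,u)-r_1\big)-o(t)=-u^2\vq/2-o(t),\label{eq:psilow}\\
\Psi(\beta')&\le\beta'n\big(h(\mu_1,\beta)-r_1\big)+o(t)=-b/2+o(t).\label{eq:psiup}
\end{align}

\emph{Step 4: change of measure.} Let $Z=\beta'(T-nr_1)+b$, and let $\widetilde P$ be the distribution proportional to $2^{-Z}P$. By~\eqref{eq:psilow} and~\eqref{eq:psiup},
\[
\log\E_{\widetilde P}\,2^{\pm\zeta Z}=\pm\zeta b+\Psi(\beta')-\Psi\big((1\mp\zeta)\beta'\big)\le\zeta^2b/2+o(t).
\]
Markov's inequality gives $\widetilde P[\,|Z|>\zeta b\,]\le2^{1-\zeta^2b/2+o(t)}\le\frac12$. On the event $|Z|\le\zeta b$, we have both $T\le nr_1-(1-\zeta)b/\beta'\le\ell-1$ and $\beta'(T-nr_1)\ge-(1+\zeta)b$. Hence
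\[
\frac{\nu^{\otimes n}(c^n)}{q^{\otimes n}(c^n)}\Pr[T\le\ell-1]
\ge2^{-\Psi(\beta')}\,\E_{\widetilde P}\Big[2^{\beta'(T-nr_1)}\mathbf 1[|Z|\le\zeta b]\Big]
\ge2^{-(1/2+\zeta)b-o(t)}.
\]
Combining this with~\eqref{eq:dist} proves the lemma.
\end{proof}

\subsection{The two converse bounds}

Fix a small $\zeta>0$. For $\beta_1$ of order $\sqrt{t/n}$, consider the device $\mu_1=\mu_0-(\beta_1n/m)J^{-1}g$. It has $nr_1=nr-\beta_1\vc$. By~\eqref{eq:fisher} and Lemma~\ref{lem:typical}, every typical $y^m$ satisfies
\begin{align}\label{eq:changey}
P_{\mu_1}^{\otimes m}(y^m)\ge p^{\otimes m}(y^m)\,2^{-\beta_1^2\vc/2-o(t)}.
\end{align}
We write $\Pr_{\mathrm{hon}}$ for probabilities under the honest behaviour.

\begin{proof}[Proof of Proposition~\ref{prop:optimal}(b)]
Choose $\beta_1=\beta$ with $(\frac12+3\zeta)\beta^2v=t$. Let $\Omega$ be the event that both strings are typical and $\ell\ge nr-(1-2\zeta)\beta v$. On $\Omega$, the length condition of Lemma~\ref{lem:attack} holds. The selected function is announced, so the overall distance under $\mu_1$ and that attack is the average of $\delta$ over $y^m$, $c^n$ and the scheme's randomness. The lemma and~\eqref{eq:changey} give
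\[
2^{-t}\ge{\Pr}_{\mathrm{hon}}[\Omega]\;2^{-(1/2+2\zeta)\beta^2v-o(t)}.
\]
Hence $\Pr_{\mathrm{hon}}[\Omega]\to0$. Since $(1-2\zeta)\beta v=\frac{1-2\zeta}{\sqrt{1+6\zeta}}\sqrt{2tv}$, the claim follows by taking $\zeta$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}(c)]
Now choose $\beta_1$ and $\beta$ separately, with
\[
(\tfrac12+3\zeta)\beta_1^2\vc=(\tfrac12+3\zeta)\beta^2\vq=t .
\]
Under $\mu_1$, the region misses $\mu_1$ with probability at most $2^{-t}$. By~\eqref{eq:changey},
\[
{\Pr}_{\mathrm{hon}}[y^m\text{ is typical and }\mu_1\notin\Lambda]\le2^{-t+\beta_1^2\vc/2+o(t)}\to0 .
\]
Condition on any characterization outcome with $\mu_1\in\Lambda$. The instance is then $2^{-t}$-secure under $\mu_1$. By Lemma~\ref{lem:attack}, the honest probability that $c^n$ is typical and
\[
\ell\ge nr-\beta_1\vc-(1-2\zeta)\beta\vq=nr-\frac{\sqrt{2t\vc}+(1-2\zeta)\sqrt{2t\vq}}{\sqrt{1+6\zeta}}
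\]
is at most $2^{-\zeta\beta^2\vq}\to0$. Again the claim follows by taking $\zeta$ small enough.
\end{proof}

\section{Proof of the bound for public data}
\label{app:public}

\begin{proof}[Proof of Proposition~\ref{prop:public}]
A region scheme remains secure when Eve is given the outcomes, because its instance is secure against every attack whenever $\mu\in\Lambda$. So it suffices to prove the first statement. We prove it on average over $\mu$ drawn uniformly from $[0,1]^L$.

Let $Y$ denote all the outcomes, and let $a_i$ be the number of leaks observed for detector $i$. Each $a_i$ is uniform on $\{0,\dots,k\}$. Given $Y$, the $\mu_i$ are independent, with densities $(k+1)\binom k{a_i}x^{a_i}(1-x)^{k-a_i}$. Let $\bar\mu_i$ be the median of this density, and let $B_i$ be its maximum.

For each fixed $\mu$, a valid attack is to leave open the set $S^*=\{i:\mu_i>\bar\mu_i\}$. Given $Y$ alone, this set is uniformly distributed. Thus $(Y,S^*)$ and $(Y,S)$ have the same distribution, and the expected key length is the same under the attack as under the honest channel.

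Given the transcript and Eve's information, the key takes at most $2^U$ values. If $\ell>U$, it is therefore at distance at least $\frac12$ from ideal. Security implies $\Pr[\ell>U]\le2\eps$ under the attack, so
\begin{align}\label{eq:meanlength}
\E[\ell]\le\E[R(\mu,S^*)]+2\eps n .
\end{align}
On the other hand, $\mathbf 1[\mu_i>\bar\mu_i]-\frac12$ has mean zero given $Y$, which gives
\begin{align}\label{eq:gap}
\E[R(\mu,S)-R(\mu,S^*)]=\frac nL\sum_i\E\Big[(\mu_i-\bar\mu_i)\big(\mathbf 1[\mu_i>\bar\mu_i]-\tfrac12\big)\Big]=\frac n2\,\E|\mu_1-\bar\mu_1| .
\end{align}
A density bounded by $B$ has mean absolute deviation at least $1/(4B)$ from any point. By Jensen's inequality, $\E|\mu_1-\bar\mu_1|\ge1/(4\E B_1)$. Stirling's bounds and comparison with an integral give
\[
\E B_1=\sum_{a=0}^k\binom ka\Big(\frac ak\Big)^a\Big(1-\frac ak\Big)^{k-a}
\le2+\sum_{a=1}^{k-1}\sqrt{\frac k{2\pi a(k-a)}}\le2+\sqrt{\frac{\pi k}2}\le2\sqrt k,
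\]
where the last step uses $k\ge8$. Hence~\eqref{eq:gap} is at least $n/(16\sqrt k)=\frac n{16}\sqrt{L/m}$. Combining this with~\eqref{eq:meanlength} completes the proof.
\end{proof}

\end{document}
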